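\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Angles and dimension]
{Angles and dimension in geodesically complete spaces with an upper curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Curvature bounds, dimension, distance coordinates, rectifiability}
\subjclass[2020]{53C20, 53C23}

\begin{abstract}
We give a short proof of the theorem of Lytchak and Nagano on the dimension and the manifold part of locally compact, geodesically complete spaces with an upper curvature bound. The theory of strainers is replaced by one compactness argument for angles. The same argument yields the local finiteness of the canonical measure and the rectifiability of the singular strata.
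\end{abstract}

\maketitle

\section{Introduction}

\subsection{Object of investigations}
A metric space is called \emph{GCBA} if it is separable and locally compact, has an upper curvature bound, and if each of its non-constant local geodesic segments can be prolonged beyond both ends. Without the last requirement the Hausdorff dimension is not controlled by the topology, even for compact trees. With it, there is a rich structure theory, due to A.~Lytchak and K.~Nagano \cite{LN}. Their work was preceded by the dimension theory of B.~Kleiner \cite{Kl} and by an unpublished manuscript of Y.~Otsu and H.~Tanoue \cite{OT}.

The purpose of this paper is to derive the basic theorems of that theory directly from textbook properties of angles.

\subsection{Main results}
We write $\dim$ for the topological and $\dim_H$ for the Hausdorff dimension. The first result is \cite[Theorem 1.1]{LN}, which according to \cite{LN} is implicit in \cite{OT}.

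\begin{thm}\label{thm:dim}
For every GCBA space $X$,
\[
\dim X=\dim_H X=\sup\{n : X \text{ has an open subset homeomorphic to a ball in } \R^n\}.
\]
The supremum does not change if the homeomorphisms are required to be biLipschitz.
\end{thm}

Let $X^k$ be the set of points $x$ whose tangent space $T_x$ has dimension $k$, and let $\bar X^k$ be its closure. Let $M^k$ be the set of points having an open neighborhood biLipschitz to an open subset of $\R^k$. By definition, $M^k$ is open in $X$ and is a Lipschitz manifold. The local counterpart of Theorem \ref{thm:dim} is \cite[Theorem 1.2]{LN}. We prove it with a sharper conclusion.

\begin{thm}\label{thm:local}
Let $X$ be a GCBA space and $k\geq 0$.
\begin{enumerate}
\item We have $x\in X^k$ if and only if $\dim B_\rho(x)=k$ for all small $\rho>0$.
\item The manifold $M^k$ is a dense subset of $X^k$.
\item On $X^k$, the measure $\mathcal H^k$ is locally positive and locally finite.
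\item We have $\dim_H(\bar X^k\setminus M^k)\leq k-1$; for $k=0$ this set is empty.
\end{enumerate}
More precisely, if $K\subset X$ is compact, then $K\cap\bar X^k$ is a finite union of sets biLipschitz to bounded subsets of $\R^k$, and $K\cap\bar X^k\setminus M^k$ is a finite union of sets biLipschitz to bounded subsets of $\R^{k-1}$.
\end{thm}

A few more lines give \cite[Theorems 1.4 and 1.6]{LN}.

\begin{cor}\label{cor:measure}
The canonical measure $\sum_k\mathcal H^k\llcorner X^k$ of a GCBA space takes a finite, positive value on each non-empty, open, relatively compact set.
\end{cor}

\begin{thm}\label{thm:rect}
Let $X$ be a GCBA space and $k\geq 1$. The set of points $x$ for which $T_x$ has no direct factor $\R^k$ is a countable union of biLipschitz images of compact subsets of $\R^{k-1}$.
\end{thm}

\begin{rem}
The other parts of \cite{LN} are not treated here. They concern the DC and Riemannian structures, homotopy types, convergence of measures, and the uniformity of the measure bounds in terms of a doubling constant.
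\end{rem}

\subsection{Main tool and earlier proofs}
Surround a small ball $U$ by a distance sphere $S$. Each $x\in U$ defines a pseudometric $a_x(p,q)=\angle pxq$ on $S$. These \emph{angle metrics} form a precompact family of functions on the fixed space $S\times S$. If $a_x$ is close to $a_y$, then every distance function from $S$ is nearly affine on the geodesic $xy$. Loosely speaking, $xy$ then runs along a Euclidean factor of the tangent space. Hence the distance coordinates belonging to this factor are biLipschitz on the set of all points whose angle metric is near a given one, Proposition \ref{prop:chart}. By compactness, finitely many such sets cover $U$. By Baire's theorem, a generic point lies in the interior of such a set, and so has a manifold chart.

The proof of Theorem \ref{thm:dim} in \cite{LN} takes a longer route. It develops $(k,\delta)$-strainers and their stability (Sections 6--8), and retracts balls onto fibers of strainer maps to obtain a dichotomy for these maps (Section 9). It then bounds the size of ``bad'' sets by a Ramsey type selection, deduces an extension theorem for strainer maps, and applies it inductively (Section 10). Finally, it invokes Kleiner's theorem on the geometric dimension. The recent generalization to Busemann spaces by T.~Fujioka and S.~Gu \cite{FG} also rests on the extension of strainer maps. Fujioka's version for extremal subsets \cite{Fu} is set in the theory of noncritical maps, which generalize strainer maps. Of all these tools, we keep only the elementary argument for the openness of a distance map. In particular, we use no fibers, no induction over strata, no Gromov--Hausdorff limits and nothing from \cite{Kl}. The proof of Theorem \ref{thm:dim} does not even involve tangent spaces.

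\begin{rem}
Several ingredients are borrowed. Distance coordinates go back to \cite{Be}, and the openness argument to \cite{BGP}, see \cite[Lemma 8.1]{LN}. A surrounding sphere, spherical directions, and the use of one-sided angle bounds to get open conditions all appear in \cite[Sections 5--7]{LN}. Sorting points by the approximate value of a derivative is a classical way to study singular sets of convex functions, compare \cite{AK}, \cite{Za}. The Baire argument is standard; it is applied to Tits angles in \cite[Section 5.2]{RR}. The contribution of this paper is Proposition \ref{prop:chart}(1) and its combination with the compactness of the space of angle metrics.
\end{rem}

\subsection{Structure of the paper}
Section \ref{sec:prel} lists the standard facts we need. In Section \ref{sec:angle} we study angle metrics, and in Section \ref{sec:dim} we deduce Theorem \ref{thm:dim}. The remaining statements are proved in Section \ref{sec:local}. References to \cite{LN} serve for attribution only.

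\section{Preliminaries}\label{sec:prel}

\subsection{Spaces and dimensions}
We denote by $B_\rho(x)$ and $\bar B_\rho(x)$ open and closed balls, and by $d_p$ the function $d(p,\cdot)$. Geodesics are isometric embeddings of intervals.

For separable metric spaces, $\dim$ is monotone under inclusion, $\dim\R^n=n$, and Szpilrajn's inequality $\dim\leq\dim_H$ holds, \cite[Chapters III, IV, VII]{HW}. Lipschitz maps do not increase $\dim_H$, and the Hausdorff dimension of a countable union is the supremum of those of its members. Note that the sets $M^k$ are pairwise disjoint.

\subsection{Angles}\label{subsec:angles}
In a $\CAT(1)$ space of diameter less than $\pi/2$ the following facts hold, see \cite[Chapters II.1--II.3, in particular II.1.4, II.3.3, II.3.6]{BH}.
\begin{itemize}
\item Any two points $x,y$ are joined by a unique geodesic $xy$. Local geodesics are geodesics, and all functions $d_p$ are convex.
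\item Angles at a point satisfy the triangle inequality and do not exceed the spherical comparison angles.
\item The angle $\angle pxq$, defined for $p,q\neq x$, is upper semicontinuous in $(p,x,q)$.
\item The derivative of $d_p$ at $x\neq p$ along $xq$ is $-\cos\angle pxq$.
\end{itemize}

\subsection{Tiny balls}\label{subsec:tiny}
Let $X$ be GCBA. Then so is every open subset of $X$. After rescaling, we may take $1$ as the curvature bound. Slightly changing the terminology of \cite{LN}, we call $U=B_r(o)$ a \emph{tiny ball} if $r\leq 1/10$ and $\bar B_{2r}(o)$ is a compact $\CAT(1)$ space. Every point is the center of a tiny ball, and countably many tiny balls cover $X$.

A tiny ball either has no isolated points or is a single point. In the second case it is contained in $M^0\cap X^0$, and all our claims about it are trivial. So we fix a tiny ball $U$ of the first kind and put
\[
S=\{p\in X: d(o,p)=2r\}.
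\]
Every non-constant geodesic in $\bar B_{2r}(o)$ is part of a geodesic with both ends in $S$. Indeed, a maximal prolongation within $\bar B_{2r}(o)$ has endpoints, by compactness, and they cannot lie in the open ball, by the extension property.

All distances between points of $U$ and points of $S$ lie in $[r,3r]$. Hence there is $L=L(r)$ such that the comparison angles satisfy
\begin{equation}\label{eq:lip}
\angle pxq\leq\tilde\angle pxq\leq L\cdot d(p,q)\qquad\text{for all } x\in U,\ p,q\in S.
\end{equation}

\section{Angle metrics}\label{sec:angle}

\subsection{Compactness and continuity}
The \emph{angle metric} of $x\in U$ is the pseudometric $a_x(p,q)=\angle pxq$ on $S$. Let $\mathcal A$ be the closure of $\{a_x:x\in U\}$ in $C(S\times S)$, with respect to the supremum norm $\|\cdot\|$. By \eqref{eq:lip} and the Arzel\`a--Ascoli theorem, $\mathcal A$ is compact. Its elements are pseudometrics $a$ with $a\leq\pi$ and $a\leq L\cdot d$. For $a\in\mathcal A$ and $\delta>0$, set
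\begin{align*}
E(a,\delta)&=\{x\in U:\|a_x-a\|<\delta\},\\
V(a,\delta)&=\{x\in U: a_x<a+\delta\text{ on } S\times S\}.
\end{align*}
Then $\emptyset\neq E(a,\delta)\subset V(a,\delta)$. The set $V(a,\delta)$ is open, since angles are upper semicontinuous and $S$ is compact.

We call $x\in U$ a \emph{continuity point} if the map $U\to\mathcal A$, $y\mapsto a_y$, is continuous at $x$.

\begin{lem}\label{lem:baire}
Continuity points are dense in $U$.
\end{lem}

\begin{proof}
For fixed $p,q\in S$, the semicontinuous function $y\mapsto a_y(p,q)$ is continuous at all points of a dense $G_\delta$-subset of $U$. Intersect these subsets over a countable dense family of pairs $(p,q)$. The intersection is dense by Baire's theorem. It consists of continuity points, because the functions $a_y$ are equicontinuous.
\end{proof}

\subsection{The basic inequality}
Convexity of distance functions enters in the following form.

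\begin{lem}\label{lem:basic}
Let $x\neq y$ in $U$ and $q^\pm\in S$ be such that $q^-,x,y,q^+$ lie on a geodesic in this order. Then, for all $z\in S$,
\begin{equation}\label{eq:basic}
\cos a_y(z,q^+)\ \leq\ -\cos a_y(z,q^-)\ \leq\ \frac{d_z(x)-d_z(y)}{d(x,y)}\ \leq\ \cos a_x(z,q^+).
\end{equation}
\end{lem}

\begin{proof}
The first inequality holds since $a_y(z,q^+)+a_y(z,q^-)\geq a_y(q^+,q^-)=\pi$. The other two say that the initial derivative of the convex function $d_z$ on $yx$, respectively on $xy$, is at most its average slope.
\end{proof}

Observe that all four terms in \eqref{eq:basic} almost agree once $a_x$ is close to $a_y$.

\subsection{Spherical points and frames}

\begin{defn}
Let $a\in\mathcal A$. A point $p\in S$ is \emph{spherical} for $a$ if it has an \emph{opposite} point $\bar p\in S$, meaning that
\[
a(p,z)+a(\bar p,z)=\pi\qquad\text{for all } z\in S.
\]
A \emph{$k$-frame} of $a$ is a tuple of $k\geq 0$ spherical points $p_1,\dots,p_k$ with $a(p_i,p_j)=\pi/2$ for $i\neq j$. The \emph{rank} $\rk(a)$ is the largest $k$ for which a $k$-frame exists.
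\end{defn}

The rank is finite, since the points of a frame have mutual distances at least $\pi/(2L)$ in the compact space $S$. At a spherical point, an upper bound on angles implies a lower bound:

\begin{lem}\label{lem:twosided}
If $p$ is spherical for $a$ and $x\in V(a,\delta)$, then $|a_x(p,z)-a(p,z)|<2\delta$ for all $z\in S$.
\end{lem}

\begin{proof}
Only the lower bound on $a_x(p,z)$ needs a proof. Prolong $px$ to a point $p'\in S$. Then $a_x(p,p')=\pi$, so $a(p,p')>\pi-\delta$ and $a(\bar p,p')<\delta$. Therefore
\[
\pi-a_x(p,z)\leq a_x(p',z)<a(p',z)+\delta<a(\bar p,z)+2\delta=\pi-a(p,z)+2\delta.\qedhere
\]
\end{proof}

\subsection{Distance maps}
We come to the central statement. By $|\cdot|_1$ we denote the $\ell^1$-norm on $\R^k$, and $\R^0$ is a point.

\begin{prop}\label{prop:chart}
Let $a\in\mathcal A$ have rank $k$, let $(p_1,\dots,p_k)$ be a frame of $a$, and consider the Lipschitz map $F=(d_{p_1},\dots,d_{p_k})\colon U\to\R^k$.
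\begin{enumerate}
\item If $\delta$ is sufficiently small, then $F$ is a biLipschitz embedding on $E(a,\delta)$.
\item If $8k\delta\leq 1$, then $F$ is an open map on $V(a,\delta)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Otherwise, there are points $x_l\neq y_l$ in $U$ with
\[
a_{x_l}\to a,\qquad a_{y_l}\to a,\qquad \frac{|F(x_l)-F(y_l)|_1}{d(x_l,y_l)}\to 0.
\]
Prolong $x_ly_l$ to a geodesic with ends $q_l^\pm\in S$ and pass to a subsequence such that $q_l^\pm\to q^\pm$. Fix $z\in S$ and apply \eqref{eq:basic} to $q_l^-,x_l,y_l,q_l^+$. Both outer terms converge to $\cos a(z,q^+)$, hence so do both inner terms.

For the second term this means that $-\cos a(z,q^-)=\cos a(z,q^+)$. Since $z$ was arbitrary, $q^+$ is spherical for $a$, with opposite point $q^-$. For the third term and $z=p_i$ it means that $\cos a(p_i,q^+)=0$. Thus $(p_1,\dots,p_k,q^+)$ is a frame, which contradicts $\rk(a)=k$.

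(2) Suppose that $\bar B_\rho(x)\subset V(a,\delta)$, and let $t\in\R^k$ satisfy $|F(x)-t|_1<\rho/2$. We show that $t\in F(B_\rho(x))$. Let $y$ be a minimum point of
\[
h=|F-t|_1+\tfrac12\, d_x
\]
on the compact ball $\bar B_\rho(x)$. Since $h(y)\leq h(x)<\rho/2$, we have $y\in B_\rho(x)$.

Assume that $d_{p_i}(y)\neq t_i$ for some $i$. Put $z=p_i$ if $d_{p_i}(y)>t_i$, and $z=\bar p_i$ otherwise. Then $a(p_i,z)$ equals $0$ or $\pi$, respectively, and $a(p_j,z)=\pi/2$ for $j\neq i$. By Lemma \ref{lem:twosided}, the derivative of each $d_{p_j}$ at $y$ along $yz$ is within $2\delta$ of $-\cos a(p_j,z)$. So the derivative of $h$ at $y$ along $yz$ is at most $-1+2k\delta+\frac12<0$. This is impossible at a minimum. Hence $F(y)=t$.
\end{proof}

\begin{cor}\label{cor:cont}
Every continuity point $x$ belongs to $M^k$ with $k=\rk(a_x)$.
\end{cor}

\begin{proof}
For each $\delta>0$, the set $E(a_x,\delta)$ contains an open neighborhood of $x$. If $\delta$ is small, then $F$ is biLipschitz and open on this neighborhood.
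\end{proof}

\section{Dimension}\label{sec:dim}

\subsection{A finite covering}\label{subsec:cover}
For every $a\in\mathcal A$, choose $\delta(a)>0$ as required in both parts of Proposition \ref{prop:chart}. Finitely many of the balls $B_{\delta(a)}(a)$ cover $\mathcal A$. Denote their centers by $a^1,\dots,a^N$ and set
\[
E_j=E(a^j,\delta(a^j)),\qquad V_j=V(a^j,\delta(a^j)),\qquad k_j=\rk(a^j).
\]
Then $U=E_1\cup\dots\cup E_N$, each $V_j$ is a non-empty open set containing $E_j$, and:
\begin{enumerate}
\item[(A)] The set $E_j$ is biLipschitz to a bounded subset of $\R^{k_j}$.
\item[(B)] If $V_j$ meets $M^m$, then $k_j\leq m$.
\end{enumerate}
To see (B), note that the open set $V_j\cap M^m$ has Hausdorff dimension $m$ and is sent by a Lipschitz map onto a non-empty open subset of $\R^{k_j}$.

\subsection{Conclusions}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $b$ be the supremum in the statement, and let $b'=\sup\{m:M^m\neq\emptyset\}$ be its biLipschitz version. By general dimension theory,
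\[
b'\leq b\leq\dim X\leq\dim_H X.
\]
Since countably many tiny balls cover $X$, it remains to show $\dim_H U\leq b'$ for a tiny ball $U$. Choose $j$ such that $k_j$ is maximal. By Lemma \ref{lem:baire} and Corollary \ref{cor:cont}, the open set $V_j$ meets some $M^m$. Now (A) and (B) give
\[
\dim_H U\leq k_j\leq m\leq b'.\qedhere
\]
\end{proof}

\section{Local dimension}\label{sec:local}

\subsection{Tangent spaces}
Let $x\in U$. For $p\in S$, let $\gamma_p$ be the geodesic from $x$ to $p$ and $v_p$ its initial direction. By Subsection \ref{subsec:tiny}, the set of directions of geodesics at $x$ is the image of the Lipschitz map $p\mapsto v_p$. It is therefore compact and equal to the whole space of directions $\Sigma_x$. In other words, $\Sigma_x$ is the metric quotient of $(S,a_x)$. The tangent space $T_x$ is the Euclidean cone over $\Sigma_x$. It is proper, and it is $\CAT(0)$ by \cite[II.3.19]{BH}.

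The next fact is well known, \cite[Corollary 5.8]{LN}. We include the usual argument.

\begin{lem}\label{lem:cone}
The space $T_x$ is GCBA.
\end{lem}

\begin{proof}
Given distinct points $u=sv_p$ and $u'=s'v_q$ of $T_x$, we have to prolong $uu'$ beyond $u'$. As the angle is the limit of comparison angles,
\begin{equation}\label{eq:cone}
d(sv_p,s'v_q)=\lim_{t\to0}\tfrac1t\, d(\gamma_p(ts),\gamma_q(ts')).
\end{equation}
For small $t$, prolong the geodesic from $\gamma_p(ts)$ to $\gamma_q(ts')$ to twice its length. The new endpoint has the form $\gamma_{z_t}(ts_t)$, with $z_t\in S$ and $0\leq s_t\leq s+2s'$. Along some sequence $t\to0$ we have $z_t\to z$ and $s_t\to s''$. By comparison and \eqref{eq:lip},
\[
d(\gamma_{z_t}(ts_t),\gamma_z(ts''))\leq ts_t\cdot L\cdot d(z_t,z)+t\,|s_t-s''|=o(t).
\]
Applying \eqref{eq:cone} to the three pairs among $u,u',s''v_z$, we see that $u'$ is the midpoint between $u$ and $s''v_z$.
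\end{proof}

The rank has the expected geometric meaning, compare \cite[Section 6.1]{LN}.

\begin{lem}\label{lem:split}
The space $T_x$ has a direct factor $\R^k$ if and only if $\rk(a_x)\geq k$. If $x\in M^k$ is a continuity point, then $T_x$ is isometric to $\R^k$.
\end{lem}

\begin{proof}
For $v\in\Sigma_x$, the ray $t\mapsto tv$ in $T_x$ has the Busemann function $b_v(w)=-|w|\cos\angle(v,w)$. Thus $p$ and $\bar p$ are opposite for $a_x$ exactly when $b_{v_p}+b_{v_{\bar p}}=0$. If $T_x$ has a factor $\R^k$, the coordinate axes through the vertex therefore provide a $k$-frame.

Conversely, suppose that $b_v+b_{\bar v}=0$. The rays in the directions $v$ and $\bar v$ form a line $\ell$. From any point of $T_x$, draw the two rays asymptotic to them. The $1$-Lipschitz function $b_v$ decreases with unit speed along the first ray and increases with unit speed along the second. Hence they form a line parallel to $\ell$. A $\CAT(0)$ space covered by the lines parallel to $\ell$ splits off these lines as a factor, \cite[II.2.14]{BH}. So $T_x=\R\times\{b_v=0\}$, and the second factor is the convex subcone of vectors orthogonal to $v$. If $v$ comes from a $k$-frame, this subcone contains the directions of the other points of the frame and of their opposites. Repeating the argument, we get $T_x=\R^k\times T'$, where $T'$ consists of the vectors orthogonal to the whole frame.

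Finally, let $x\in M^k$ be a continuity point. Then $\rk(a_x)=k$ by Corollary \ref{cor:cont}. Given $q^+\in S$, prolong $q^+x$ to $q^-\in S$ and let $y$ tend to $x$ along $xq^+$. In the limit, \eqref{eq:basic} gives $\cos a_x(z,q^+)=-\cos a_x(z,q^-)$ for all $z\in S$. Hence every point of $S$ is spherical for $a_x$. Since a $k$-frame cannot be enlarged, $T'=\{0\}$.
\end{proof}

\subsection{Dimension of small balls}
By (A), tiny balls have finite dimension. So, for any $x$, the integer $\dim B_\rho(x)$ is constant for small $\rho$. We call this constant the \emph{local dimension} at $x$. The passage to the limit in the next proof follows \cite[Lemmas 5.13 and 11.5]{LN}.

\begin{prop}\label{prop:locdim}
If the local dimension at $x\in U$ is $k$, then $x$ lies in the closure of $M^k$ and $\dim T_x=k$.
\end{prop}

\begin{proof}
The first claim is Theorem \ref{thm:dim}, applied to small balls around $x$. By the same theorem and Lemma \ref{lem:cone}, it remains to show that $\dim_H T_x=k$. Note that $k\geq1$, since $x$ is not isolated.

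The logarithmic map $\gamma_p(s)\mapsto sv_p$ is Lipschitz, by comparison with a hemisphere. For small $\rho$, it sends $B_\rho(x)$ onto the $\rho$-ball around the vertex of the cone $T_x$. Thus $\dim_H T_x\leq\dim_H B_\rho(x)=k$.

Next, choose continuity points $y_l\in M^k$ converging to $x$. By Lemma \ref{lem:split}, we may identify $\Sigma_{y_l}$ with $\Sph^{k-1}$. The quotient maps $\phi_l\colon S\to\Sigma_{y_l}=\Sph^{k-1}$ are surjective and $L$-Lipschitz. After passing to a subsequence, they converge uniformly to a surjection $\phi$, and
\[
d(\phi(p),\phi(q))=\lim_{l\to\infty} a_{y_l}(p,q)\leq a_x(p,q).
\]
So $\phi$ induces $1$-Lipschitz surjections $\Sigma_x\to\Sph^{k-1}$ and $T_x\to\R^k$. Thus $\dim_H T_x\geq k$.
\end{proof}

\subsection{Regular parts}
We return to the covering of Subsection \ref{subsec:cover} and settle the case of equality in (B).

\begin{lem}\label{lem:equality}
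If $V_j$ meets $M^{k}$ and $k_j=k$, then $V_j\subset M^{k}$.
\end{lem}

\begin{proof}
Write $\delta=\delta(a^j)$, and let $(p_i)$ and $F$ be as in Proposition \ref{prop:chart} for $a=a^j$. Since $F$ is open on $V_j$, it is enough to show that it is biLipschitz there.

Choose a continuity point $w\in V_j\cap M^k$. Then $T_w=\R^k$, by Lemma \ref{lem:split}. By Lemma \ref{lem:twosided}, the directions $e_i$ of the geodesics $wp_i$ satisfy $|\langle e_i,e_m\rangle|<2\delta$ for $i\neq m$. For any linear combination $v=\sum c_ie_i$, we obtain
\begin{equation}\label{eq:basis}
\sum_i|\langle e_i,v\rangle|\ \geq\ (1-2k\delta)\sum_i|c_i|\ \geq\ \tfrac34\,|v|.
\end{equation}
The first inequality shows that the $e_i$ are linearly independent. Hence \eqref{eq:basis} holds for all $v\in T_w$.

Given $x\neq y$ in $V_j$, prolong $xy$ beyond $y$ to $q\in S$, and let $v$ be the direction of $wq$. By \eqref{eq:basic}, the quotient $(d_{p_i}(x)-d_{p_i}(y))/d(x,y)$ lies between $\cos a_y(p_i,q)$ and $\cos a_x(p_i,q)$. By Lemma \ref{lem:twosided}, both numbers are within $4\delta$ of $\cos a_w(p_i,q)=\langle e_i,v\rangle$. Summing over $i$, we get
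\[
\frac{|F(x)-F(y)|_1}{d(x,y)}\ \geq\ \frac34-4k\delta\ \geq\ \frac14 .\qedhere
\]
\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Proposition \ref{prop:locdim}, $X^k$ is the set of points of local dimension $k$, and it lies in the closure of $M^k$. Clearly, points of $M^k$ have local dimension $k$. This proves (1) and (2). Moreover, every non-empty relatively open subset of $X^k$ contains a non-empty open subset of $M^k$, and so has positive $\mathcal H^k$-measure.

Let $U$ be a tiny ball, covered as in Subsection \ref{subsec:cover}, and let $x\in E_j\cap\bar X^k$. The open neighborhood $V_j$ of $x$ meets $M^k$, so $k_j\leq k$ by (B). If $x\notin M^k$, then $k_j\leq k-1$ by Lemma \ref{lem:equality}. Thus
\[
U\cap\bar X^k\subset\bigcup_{k_j\leq k}E_j
\qquad\text{and}\qquad
U\cap\bar X^k\setminus M^k\subset\bigcup_{k_j\leq k-1}E_j .
\]
A compact set is covered by finitely many tiny balls, so (A) yields the last assertion of the theorem. That assertion implies (4) and the finiteness in (3).
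\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:measure}]
A compact set $K$ meets only finitely many $X^k$, as tiny balls have finite dimension. By Theorem \ref{thm:local}, each $\mathcal H^k(K\cap X^k)$ is finite. A non-empty open set meets some $X^k$, and the intersection has positive $\mathcal H^k$-measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
It suffices to treat the part $Z$ of the given set in a tiny ball $U$. By Lemma \ref{lem:split}, $Z=\{x\in U:\rk(a_x)<k\}$. Since $\{a_x:x\in Z\}$ is separable, $Z$ is covered by countably many sets $E(a_x,\delta(a_x))$ with $x\in Z$. By Proposition \ref{prop:chart}, each of them embeds biLipschitz into $\R^{k-1}$, and hence so does its closure. It remains to write $Z$ as a countable union of compact sets; intersecting them with these closures then gives the claim.

Let $W_\delta$ be the union of the sets $V(a,\delta)$ over all $a\in\mathcal A$ with $\rk(a)\geq k$. It is open and contains $U\setminus Z$. If $x\in W_\delta$, then by Lemma \ref{lem:twosided} there are points $p_1,\bar p_1,\dots,p_k,\bar p_k\in S$ which satisfy the equations defining a $k$-frame of $a_x$ up to an error of $4\delta$. If this holds for all $\delta>0$, then a subsequential limit of these points is a $k$-frame of $a_x$ together with its opposite points, and $x\notin Z$. Therefore $Z=\bigcup_{l\geq 1}(U\setminus W_{1/l})$. Each of these sets is closed in $U$, and thus is a countable union of compact sets.
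\end{proof}

\begin{thebibliography}{BGP92}

\bibitem[AK52]{AK}
R.~D. Anderson and V.~L. Klee,
\emph{Convex functions and upper semi-continuous collections},
Duke Math. J. \textbf{19} (1952), 349--357.

\bibitem[Ber75]{Be}
V.~N. Berestovskii,
\emph{Introduction of a Riemannian structure in certain metric spaces},
Sibirsk. Mat. Zh. \textbf{16} (1975), 651--662.

\bibitem[BGP92]{BGP}
Yu.~Burago, M.~Gromov and G.~Perelman,
\emph{A.~D. Alexandrov spaces with curvature bounded below},
Russian Math. Surveys \textbf{47} (1992), no.~2, 1--58.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature},
Grundlehren der mathematischen Wissenschaften 319, Springer, 1999.

\bibitem[FG26]{FG}
T.~Fujioka and S.~Gu,
\emph{Geodesically complete Busemann spaces of nonpositive curvature},
arXiv:2612.16269.

\bibitem[Fuj22]{Fu}
T.~Fujioka,
\emph{Extremal subsets in geodesically complete spaces with curvature bounded above},
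arXiv:2207.10369.

\bibitem[HW41]{HW}
W.~Hurewicz and H.~Wallman,
\emph{Dimension theory},
Princeton University Press, 1941.

\bibitem[Kle99]{Kl}
B.~Kleiner,
\emph{The local structure of length spaces with curvature bounded above},
Math. Z. \textbf{231} (1999), 409--456.

\bibitem[LN19]{LN}
A.~Lytchak and K.~Nagano,
\emph{Geodesically complete spaces with an upper curvature bound},
Geom. Funct. Anal. \textbf{29} (2019), 295--342; arXiv:1804.05189.

\bibitem[OT99]{OT}
Y.~Otsu and H.~Tanoue,
\emph{The Riemannian structure of Alexandrov spaces with curvature bounded above},
unpublished manuscript.

\bibitem[RR26]{RR}
\emph{Rank rigidity for Hadamard spaces},
preprint, arXiv:2612.31289.

\bibitem[Zaj79]{Za}
L.~Zaj\'{\i}\v{c}ek,
\emph{On the differentiation of convex functions in finite and infinite dimensional spaces},
Czechoslovak Math. J. \textbf{29} (1979), 340--348.

\end{thebibliography}

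\end{document}
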